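\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\gr}{gr}
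\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Finite simple Lie conformal superalgebras]
{A direct proof of the classification of finite simple Lie conformal
superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The commutators of chiral fields in two-dimensional conformal field
theory are described algebraically by Lie conformal superalgebras
\cite{K1}. Such an algebra is a $\ZZ/2\ZZ$-graded $\CC[\pd]$-module $R$
with a bracket $[a_\la b]=\sum_{n\geq0}\frac{\la^n}{n!}a_{(n)}b\in R[\la]$
subject to
\begin{gather*}
[\pd a_\la b]=-\la[a_\la b],\qquad [a_\la\pd b]=(\pd+\la)[a_\la b],\qquad
[b_\la a]=-(-1)^{p(a)p(b)}[a_{-\la-\pd}b],\\
[a_\la[b_\mu c]]=[[a_\la b]_{\la+\mu}c]+(-1)^{p(a)p(b)}[b_\mu[a_\la c]].
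\end{gather*}
One calls $R$ \emph{finite} if finitely many elements generate it over
$\CC[\pd]$, and \emph{simple} if its bracket is non-zero and its only
ideals are $0$ and $R$.

D'Andrea and Kac \cite{DK} derived the list of purely even finite simple
algebras from Cartan's classification of simple infinite-dimensional Lie
algebras of vector fields. The general case was settled by Fattori and
Kac \cite{FK}. Their theorem underlies the structure theory of \cite{FKR}
and the recent work \cite{CLY} on the Kac--van de Leur conjecture. We
give a new proof of it.

\begin{theorem}[Fattori--Kac]\label{main}
Up to isomorphism, every finite simple Lie conformal superalgebra occurs
among the following ones, which are defined in Section \ref{examples}:
\begin{enumerate}
\item $W_N$, $N\geq0$;
\item $S_{N,a}$, $N\geq2$, $a\in\CC$;
\item $\wti S_N$, $N\geq2$ even;
\item $K_N$, $N\geq0$, $N\neq4$;
\item $K_4'$;
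\item $CK_6$;
\item $\Cur\fs$, with $\fs$ a finite-dimensional simple Lie superalgebra.
\end{enumerate}
\end{theorem}

The proof in \cite{FK} depends on Kac's classification of all simple
linearly compact Lie superalgebras \cite{K3}, which contains most of the
difficulty (see the survey \cite{K4}). It also needs a super version of
the Cartan--Guillemin theorem and the determination of central extensions
and derivations. None of these is used here. We use no other
classification theorem either, so the even case is proved again along the
way. Apart from textbook algebra, we quote only the realization theorem
for transitive Lie superalgebras (Theorem \ref{real}) and the
constructions of the algebras in the list.

The proof has three steps. Let $P$ be the annihilation algebra of $R$
modulo its center, and let $G=\CC T\ltimes P$, where $T$ is the
translation operator.

The first step is the main one. The transpose of the bracket embeds the
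irreducible $G$-module $P^*$ in $P^*\otimes P^*$. This forces the
associated variety of $P^*$ to be closed under addition, so that it is a
line (Proposition \ref{line}). The hyperplane of $G_\ev$ orthogonal to
this line lies in a proper open subalgebra. It follows that either $R$ is
a current algebra, or $G$ acts primitively on a formal superspace with
exactly one even coordinate.

In the second step we determine these actions (Theorem \ref{prim}). With
one even coordinate, a few brackets show that $P$ is open in the algebra
of all vector fields, preserves a volume form, or preserves a contact
structure. In the contact case $P$ is determined by an ideal of an even
Clifford algebra, and a non-zero ideal can occur only for $N=6$. In every
case the coordinates can be chosen so that $T=\pd/\pd t$.

In the third step we recover $R$ by comparing ranks (Lemma \ref{recon}).

Several ideas are borrowed. The passage between $R$ and its annihilation
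algebra, and the normalization of $T$, come from \cite{DK,FK}. Guillemin
\cite{G2} and Kac \cite{K3} also use characteristic varieties to obtain a
distinguished open subalgebra, by a different argument. Lemma
\ref{gabber} is a very special case of Gabber's theorem \cite{Ga}, and
the short proof that we include is his trace argument. Varying the weights
of a filtration is familiar from the theory of slopes of $D$-modules
\cite{La}. The study of a primitive algebra through submodules of the
tangent space goes back to Weisfeiler \cite{W}. Clifford algebras appear
in Kac's work \cite{K2} on superconformal algebras with prescribed
conformal weights. We do not know of an earlier use of the additivity
argument of Proposition \ref{line}.

\section{Linearly Compact Lie Superalgebras}

\subsection{Formal vector fields}

The ground field is $\CC$. Subspaces, subalgebras and ideals of
superalgebras are $\ZZ/2\ZZ$-graded, and homomorphisms are even. A
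\emph{linearly compact} space is a topological product of
finite-dimensional discrete spaces. The continuous dual $L\mapsto L^*$ is
a duality between such spaces and discrete ones. Continuous linear maps
have closed images, and the open subspaces are the closed subspaces of
finite codimension \cite{G1}.

Let $\Lambda(N)$ be the Grassmann algebra on $\xi_1,\dots,\xi_N$. We
write $\xi_A$ for the monomial indexed by $A\subset\{1,\dots,N\}$, $A^c$
for the complement of $A$, and $\theta=\xi_1\cdots\xi_N$. Put
$\pd_0=\pd/\pd t$ and $\pd_i=\pd/\pd\xi_i$. The polynomial vector fields
$X=\sum_{i=0}^Nf_i\pd_i$ form the Lie superalgebra $W(1,N)$, graded by
$\deg t=\deg\xi_i=1$. Its component of degree $-1$ is the tangent space
$V=\langle\pd_0,\dots,\pd_N\rangle$, and its component of degree $0$ is
$\fgl(1|N)$. A bar denotes the completion of a graded space; thus
$\ov W(1,N)$ consists of all formal vector fields. The divergence
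$\Div X=\pd_0f_0+\sum_{i\geq1}(-1)^{p(f_i)}\pd_if_i$ satisfies
\begin{equation}\label{div}
\Div[X,Y]=X(\Div Y)-(-1)^{p(X)p(Y)}Y(\Div X).
\end{equation}
Let $S(1,N)\subset W(1,N)$ be its kernel. In given coordinates a volume
form is an invertible even function $\rho$, and the formal fields that
preserve it form the subalgebra $\ov S_\rho=\{X\mid\Div(\rho X)=0\}$.

The formal fields preserving the kernel of
$\omega_0=dt-\sum\xi_id\xi_i$ form the contact algebra $\ov K(1,N)$. As
usual, we identify it with $\CC[[t]]\otimes\Lambda(N)$, with bracket
\begin{equation}\label{contact}
[f,g]=\Bigl(f-\tfrac12\sum_{i\geq1}\xi_i\pd_if\Bigr)\pd_0g
-\pd_0f\Bigl(g-\tfrac12\sum_{i\geq1}\xi_i\pd_ig\Bigr)
+\tfrac12(-1)^{p(f)}\sum_{i\geq1}\pd_if\,\pd_ig .
\end{equation}
The function $1$ corresponds to the field $\pd_0$. We give $t$ weight $2$
and $\xi_i$ weight $1$, and we let $K(1,N)_j$ be the space of polynomials
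of weight $j+2$. This is the grading by the eigenvalues of $\ad(2t)$. We
have $K(1,N)_0=\CC t\oplus\fso_N$ with
$\fso_N=\langle\xi_i\xi_j\rangle$, and a field vanishes at the origin if
and only if it has no component of negative degree.

For suitable non-zero constants $c_A$, the functions
\begin{equation}\label{e16}
\bigl(\xi_A+c_A\,\xi_{A^c}(-\pd_0)^{3-|A|}\bigr)t^n\qquad(n\geq0)
\end{equation}
span a proper graded subalgebra $E(1,6)$ of $K(1,6)$ \cite{CK,Sh}. Here
$A$ runs over the subsets with $|A|\leq2$ and the ten three-element
subsets containing $1$. Clearly $E(1,6)$ contains all components of degree
$\leq0$, and $\pd_0E(1,6)=E(1,6)$.

A subalgebra of $\ov W(1,N)$ is \emph{transitive} if its values at the
origin fill $V$. Its \emph{isotropy subalgebra} consists of its fields
that vanish at the origin.

\begin{theorem}[\cite{GS,B}; for superalgebras see \cite{Sc,K3}]\label{real}
Let $H$ be an open subalgebra of codimension $(1|N)$ in a linearly
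compact Lie superalgebra $G$. The action of $G$ on
$\Hom_{U(H)}(U(G),\CC)\simeq\CC[[t]]\otimes\Lambda(N)$ is a continuous
homomorphism $G\to\ov W(1,N)$ with transitive image, and $H$ is the
preimage of the isotropy subalgebra. The $G$-modules of vector fields and
of Berezinian sections are coinduced from their fibers at the origin. In
particular, an $H$-submodule of $V=G/H$ extends to a $G$-invariant
distribution, and $G$ preserves a volume form if $H$ acts on $V$ with
zero supertrace.
\end{theorem}

For a closed subspace $B$ of $\ov W(1,N)$ or $\ov K(1,N)$, let $\gr B$ be
the span of the lowest-degree terms of its elements. If $B_1\subset B_2$
are closed, then $\dim B_2/B_1=\dim(\gr B_2/\gr B_1)$. A closed
subalgebra that contains the grading element is the completion of its
associated graded algebra.

\begin{lemma}\label{conj}
Let $\fg$ be a graded subalgebra of $W(1,N)$ or $K(1,N)$. Let
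$y\in\fg_{-k}$ be even, and suppose that $[y,\fg_j]=\fg_{j-k}$ for all
$j>0$. Then every even element of $\ov\fg$ with lowest term $y$ is
carried to $y$ by a change of coordinates that preserves $\ov\fg$ and all
lowest terms.
\end{lemma}

\begin{proof}
The first term after $y$ has the form $[y,x]$ with $x\in\fg_j$ even and
$j>0$. The automorphism $\exp(\ad x)$ removes this term and otherwise
changes only higher ones. Repeating this gives a convergent product of
automorphisms.
\end{proof}

\subsection{Graded subalgebras}

\begin{lemma}\label{gradedK}
Let $N\geq1$, and let $\fg$ be an infinite-dimensional graded subalgebra
of $K(1,N)$ that contains $1,\xi_1,\dots,\xi_N$. Suppose that $\fg_{-1}$
is an irreducible $\fg_0$-module.
\begin{enumerate}
\item We have $\fg_0=\CC t\oplus\fh$, where $\fh\subset\fso_N$ is
semisimple or zero.
\item If $\pd_0\fg=\fg$, then either $\fg=K(1,N)$, or $N=6$ and
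$\fg=E(1,6)$ up to the reflection $\xi_1\mapsto-\xi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $Q_i=2\ad\xi_i=\xi_i\pd_0-\pd_i$ satisfy
$Q_iQ_j+Q_jQ_i=-2\delta_{ij}\pd_0$. They generate an algebra $\D$ with
basis $\pd_0^kQ_A$, and we give $\pd_0^kQ_A$ the weight $2k+|A|$. For the
pairing $\langle u,f\rangle=(uf)(0)$ between $\D$ and $K(1,N)$, the bases
$\pd_0^kQ_A$ and $t^k\xi_A$ are dual up to non-zero factors. Since
$\D\fg\subset\fg$, the space $I=\fg^\perp$ is a graded right ideal of
$\D$. It has infinite codimension, and $\fg=I^\perp$.

(1) If $\fg_0\subset\fso_N$, then $\pd_0\in I$, so $I$ has finite
codimension. Hence $\fg_0\not\subset\fso_N$. An irreducible linear Lie
algebra is the sum of a semisimple algebra and a space of scalars, and
(1) follows.

(2) Let $J$ be the image of $I$ in the Clifford algebra
$\Cl=\D/(\pd_0-1)$. It is a $\ZZ/2\ZZ$-graded right ideal. If the image
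of a homogeneous $u\in\D$ lies in $J$, then $\pd_0^ku\in I$ for some $k$,
and so $u\in I$ because $\pd_0\fg=\fg$. Thus $J$ determines $I$ and
$\fg$, and $J\neq\Cl$.

Identify $\fso_N$ with the span of the $Q_iQ_j$ ($i\neq j$) in $\Cl$, so
that its action on $\Cl$ by rotations is given by commutators. The
pairing between the $Q_iQ_j$ and the $\xi_i\xi_j$ is then a multiple of
the trace form $(\,,)$ of $\fso_N$. So $\fm=J\cap\fso_N$ is the
orthogonal complement of $\fh$, and $\fso_N=\fh\oplus\fm$. A right ideal
is closed under commutators, so $\fm$ is a subalgebra. Therefore
\[
([\fh,\fm],\fm)=(\fh,[\fm,\fm])=0,\qquad
([\fh,\fm],\fh)=(\fm,[\fh,\fh])=0 .
\]
Thus $\fm$ commutes with the irreducible algebra $\fh$. By Schur's lemma
$\fm=0$, that is, $\fh=\fso_N$.

Since $\fg$ is stable under $\fso_N$, the right ideal $J$ is stable under
commutators with the $Q_iQ_j$, hence under left multiplication by them.
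So $J_\ev$ is a proper two-sided ideal of $\Cl_\ev$. Also $J=J_\ev\Cl$,
because $Q_1$ is invertible. If $J=0$, then $\fg=K(1,N)$. Otherwise
$\Cl_\ev$ is not simple, so $N=2n$ and $J=(1\pm\gamma)\Cl$, where
$\gamma$ is a multiple of $Q_1\cdots Q_N$ with $\gamma^2=1$.

In this case $J$ has a basis of elements $Q_A+b_AQ_{A^c}$ with
$b_A\neq0$, one for each pair $\{A,A^c\}$. Hence $I$ has no non-zero
element of weight less than $n$, and $\fg$ contains all polynomials of
weight less than $n$. Taking $A=\{1,\dots,n\}$, we also see that
$\xi_1\cdots\xi_n\notin\fg$. This excludes $n\leq2$, since $\fg$ contains
all $\xi_i$ and $\xi_i\xi_j$. It excludes $n\geq4$, since
\[
[\xi_1\xi_2\xi_N,\;\xi_3\cdots\xi_n\xi_N]=\pm\tfrac12\,\xi_1\cdots\xi_n .
\]
So $N=6$. The reflection interchanges the two possible ideals $J$. The
algebra $E(1,6)$ satisfies our hypotheses, so it corresponds to one of
them.
\end{proof}

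\begin{lemma}\label{gradedW}
Let $\fg$ be an infinite-dimensional graded subalgebra of $W(1,N)$ that
contains $V$.
\begin{enumerate}
\item If $V$ has no non-zero purely odd $\fg_0$-submodule, then
$\xi_i\pd_0\in\fg_0$ for all $i$.
\item Suppose that $\fg_0$ contains all $\xi_i\pd_0$ and $t\pd_i$
$(i\geq1)$. Then either $\fg=W(1,N)$, or $N\geq1$, all elements of $\fg$
have constant divergence, and $S(1,N)\subset\fg+\CC\theta\pd_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-zero element $\sum_At^{k+1-|A|}\xi_Av_A$ of $\fg_k$, with
$v_A\in V$, and a maximal $A$ with $v_A\neq0$. Bracketing with the
$\pd_i$, $i\in A$, gives $t^{k+1-|A|}v_A\in\fg$. So the spaces
$\{v\in V\mid t^mv\in\fg\}$ are non-zero for arbitrarily large $m$. They
decrease as $m$ grows, hence they have a common non-zero homogeneous
vector $v$. After a linear change of the $\xi_i$ we have
\begin{equation}\label{rankone}
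t^mv\in\fg\quad\text{for all }m\geq0,\qquad\text{where }v=\pd_0
\text{ or }v=\pd_1 .
\end{equation}

(1) The odd elements of $\fg_0$ have the form $\xi\pd_0+tw$, where $\xi$
is a linear form in the $\xi_i$ and $w\in V_\od$. The odd vectors killed
by all these elements form a purely odd submodule, which must be zero.
Hence every linear form $\xi$ occurs. If $v=\pd_0$, then $\ad(t\pd_0)$
separates the two summands, and we are done. If $v=\pd_1$, then $\fg_0$
contains
\[
[\xi\pd_0+tw,\;t\pd_1]=\xi\pd_1+\pd_1(\xi)\,t\pd_0
\]
for every $\xi$. So it contains $b=\xi_1\pd_1+t\pd_0$ and the
$\xi_i\pd_1$, $i>1$. The component of $\xi_1\pd_0+tw$ in the kernel of
$\ad b$ is $\xi_1\pd_0$ plus a multiple of $t\pd_1$. Therefore
$\xi_1\pd_0\in\fg_0$, and $\xi_i\pd_0=[\xi_i\pd_1,\xi_1\pd_0]\in\fg_0$
for $i>1$.

(2) For $N=0$ the claim is \eqref{rankone}. Let $N\geq1$. The given
elements generate $\fsl(1|N)$. Bracketing \eqref{rankone} with $t\pd_i$
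if $v=\pd_0$, and with $\xi_1\pd_i$ ($i>1$) if $v=\pd_1$, we find that
$t^m\pd_i\in\fg$ for all $m\geq0$ and $i\geq1$. For $i\geq1$ and a
homogeneous polynomial $u$, put
\[
Y_i(u)=(\pd_0u)\pd_i-(-1)^{p(u)}(\pd_iu)\pd_0\in S(1,N).
\]
Then $Y_i(t^m)=mt^{m-1}\pd_i$ and
$[\xi_j\pd_0,Y_i(u)]=Y_i(\xi_j\pd_0u)$. So all $Y_i(u)$ lie in $\fg$.
Subtracting such fields reduces any element of $S(1,N)$ first to the form
$f(\xi)\pd_0$, and then to a multiple of $\theta\pd_0$. Hence
$S(1,N)\subset\fg+\CC\theta\pd_0$.

By \eqref{div}, the space $\Div\fg$ is stable under $\fg\cap S(1,N)$.
Suppose that it contains a non-constant polynomial. Applying partial
derivatives and, if needed, $\xi_1\pd_0$, we find in it a non-zero linear
form in the $\xi_i$. Applying the $Y_i(u)$ to this form gives all
polynomials. Since $\theta\pd_0$ has degree $N-1$, it follows that
$\fg_k=W(1,N)_k$ for $k\neq N-1$. Finally
$W(1,N)_{N-1}=[\pd_0,W(1,N)_N]\subset\fg$.
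\end{proof}

\subsection{Primitive subalgebras}

\begin{theorem}\label{prim}
Let $G=\CC T+P$ be a closed subalgebra of $\ov W(1,N)$ whose isotropy
subalgebra $H$ is maximal in $G$. Assume that $T$ is even and $T\notin H$.
Assume that $P$ is a closed, transitive, infinite-dimensional ideal, that
$[P,P]$ is dense in $P$, and that $P$ lies in every open ideal of $G$.
Then in suitable coordinates $T=\pd_0$, and $P$ is a subalgebra of finite
codimension in one of
\[
\ov W(1,N),\quad \ov S_{e^{at}}\ (N\geq1),\quad
\ov S_{1+\theta}\ (N\geq2\text{ even}),\quad \ov K(1,N),\quad \ov E(1,6).
\]
\end{theorem}

\begin{proof}
\emph{Case 1: the $H$-module $V=G/H$ has a purely odd submodule
$D\neq0$.} Let $\wti D$ be the preimage of $D$ in $G_\od$. We have
$[H_\od,\wti D]\subset H_\ev$, so the bracket induces a symmetric form
$\beta$ on $D$ with values in the line $G_\ev/H_\ev$. The radical of
$\beta$ is a submodule whose preimage in $G$ is a proper subalgebra. By
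maximality of $H$, the form $\beta$ is non-degenerate.

The elements $x\in\wti D$ with $\beta(x,x)\neq0$ span $\wti D$. For such
$x$ we have $G_\ev=H_\ev+\CC[x,x]$ and $[x,[x,x]]=0$. Hence
$G_\ev+\wti D$ is a subalgebra, and by maximality it equals $G$. So
$D=V_\od$. Since $D$ was arbitrary, $V_\od$ is an irreducible $H$-module.

By Theorem \ref{real}, $G$ preserves the kernel of an even $1$-form
$\omega$ that equals $dt$ at the origin. As $\beta$ is non-degenerate,
the formal Darboux theorem allows us to take $\omega=\omega_0$. (The part
of $\omega$ of lowest weight is $dt+\sum a_{ij}\xi_id\xi_j$. The skew
part of $(a_{ij})$ is absorbed in $t$, and its symmetric part is
non-degenerate, so this form can be made $\omega_0$. A term $\eta$ of
higher weight is removed by rescaling $\omega$ and applying $\exp X$,
where $X\in\ker\omega_0$ and $\iota_Xd\omega_0\equiv-\eta$ modulo
$\omega_0$.)

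Thus $G\subset\ov K(1,N)$, and $\fg=\gr G$ satisfies the hypotheses of
Lemma \ref{gradedK}. In particular $t\in\fg$. By Lemma \ref{conj},
applied to $y=t$ in $K(1,N)$, we may assume that $t\in G$. Then
$G=\ov\fg$.

We claim that $\pd_0\fg=\fg$. In the notation of Lemma \ref{gradedK},
$(\pd_0^k\fg)^\perp/I$ is the kernel of $\pd_0^k$ on the finitely
generated $\CC[\pd_0]$-module $\D/I$. So the chain $\pd_0^k\fg$
stabilizes at a subspace $\fe$ of finite codimension. This subspace is an
ideal of $\fg$. Indeed, let $f\in\fg$. By induction on the degree of $f$
we may assume that $[\pd_0f,\fe]\subset\fe$. Then for $e\in\fe$ and large
$k$,
\[
[f,\pd_0^ke]\equiv\pd_0^k[f,e]\equiv0\pmod{\fe},
\]
and $\pd_0^k\fe=\fe$. Hence $\ov\fe$ is an open ideal of $G$, and
$\ov\fe\supset P\supset[G,G]$. So $\fe$ contains $\fh$ and every $\fg_j$
with $j\neq0$. Lemma \ref{gradedK}(1) now applies to $\fe$ and gives
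$t\in\fe$. Thus $\fe=\fg$, as claimed.

By Lemma \ref{gradedK}(2), $G$ is $\ov K(1,N)$ or, after a reflection,
$\ov E(1,6)$. A dilation makes the lowest term of $T$ equal to $\pd_0$.
Since $\pd_0\fg=\fg$, Lemma \ref{conj} makes $T=\pd_0$ without changing
$G$.

\smallskip
\emph{Case 2: $V$ has no non-zero purely odd submodule.} Let $\fg=\gr G$,
taken in $W(1,N)$. The algebra $H$ acts on $V$ through $\fg_0$. By Lemma
\ref{gradedW}(1), the odd part of $\fg_0$ is
$\langle\xi_1\pd_0,\dots,\xi_N\pd_0\rangle\oplus tD$ for some
$D\subset V_\od$. It follows that $V_1=\CC\pd_0\oplus D$ is a submodule
of $V$.

The bracket of $G$ induces an $H$-equivariant map
$\beta:V_1\otimes V_1\to V/V_1$. The target is purely odd, so $\beta$ is
determined by the values $\beta(\pd_0,w)$, $w\in D$. Given $w\neq0$,
choose a linear form $\xi$ with $w(\xi)=1$. The element
$[\xi\pd_0,tw]=\xi w+t\pd_0$ of $\fg_0$ acts by $-1$ on $\pd_0$ and on
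$w$, and by $0$ on $V/V_1$. Hence $\beta=0$, and the preimage of $V_1$ in
$G$ is a subalgebra. By maximality $V_1=V$, so Lemma \ref{gradedW}(2)
applies.

If $\fg=W(1,N)$, then $G=\ov W(1,N)$, and Lemma \ref{conj} makes
$T=\pd_0$. Otherwise $P$ preserves a volume form $\rho$. For
$\fg_0=\fsl(1|N)$ this follows from Theorem \ref{real}. For
$\fg_0=\fgl(1|N)$, Lemma \ref{conj} lets us assume that $G$ contains the
Euler field. Then $G=\ov\fg$ consists of fields of constant divergence,
and $P\subset\ov S_1$ by \eqref{div}, since $[P,P]$ is dense in $P$. In
both cases $\gr\ov S_\rho\subset S(1,N)\subset\fg+\CC\theta\pd_0$, and
$\gr P$ has codimension at most $1$ in $\fg$. So $P$ has finite
codimension in $\ov S_\rho$.

Now choose coordinates with $T=\pd_0$. Since $P$ is transitive, its
invariant volume form is unique up to a scalar. Since $T$ normalizes $P$,
we get $\pd_0\rho=a\rho$ for some $a\in\CC$. So we may write
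$\rho=e^{at}\rho_0(\xi)$ with $\rho_0(0)=1$. The coordinate changes that
follow all preserve $\pd_0$.

If $a\neq0$, we take $t+a^{-1}\log\rho_0$ as the new even coordinate. The
Berezinian of this change is $1$, so $\rho$ becomes $e^{at}$. Let $a=0$.
Every even monomial $\xi_A\neq1,\theta$ is the divergence of an even
field $\pm\xi_A\xi_j\pd_j$, $j\notin A$. Exponentials of such fields
remove these monomials from $\rho_0$, degree by degree. We are left with
$1+c\theta$, where $c=0$ if $N$ is odd. Rescaling $\xi_1$ makes $c$ equal
to $0$ or $1$.
\end{proof}

\section{Lie Conformal Superalgebras}

\subsection{Basic definitions}

The \emph{derived algebra} $R'$ is the span of all products $a_{(n)}b$.
By sesquilinearity the torsion of $R$ is a central ideal. So a finite
simple $R$ is free over $\CC[\pd]$, and $R'=R$.

Let $R=\CC[\pd]\otimes\V$ be free of finite rank. Its \emph{annihilation
algebra} \cite{K1,DK} is the linearly compact space $\A(R)=\V[[t]]$ with
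the following bracket. Put $a_n=t^na$ for $a\in\V$, extend this notation
to $a\in R$ by $(\pd a)_n=-na_{n-1}$, and set
\begin{equation}\label{bracket}
[a_m,b_n]=\sum_{j=0}^m\binom mj(a_{(j)}b)_{m+n-j}\qquad(m,n\geq0).
\end{equation}
The operator $T=\pd/\pd t$ is a derivation of $\A(R)$; it is the negative
of the operator called $T$ in \cite{FK}. There is a constant $d\geq1$
such that
\begin{equation}\label{shift}
[\A(R),\,t^{k+d}\V[[t]]]\subset t^k\V[[t]]\qquad(k\geq0).
\end{equation}
Sending a functional $\varphi$ to the map
$a\mapsto\sum_n\varphi(a_n)\la^n/n!$ gives an identification
\begin{equation}\label{dual}
\A(R)^*=\Hom_{\CC[\pd]}(R,\CC[\la]),
\end{equation}
where $\pd$ acts on $\CC[\la]$ as $-\la$. The transpose of $T$ is
multiplication by $\la$. Thus $\A(R)^*$ is a free $\CC[T]$-module of
finite rank. In particular, \emph{no proper open subspace of $\A(R)$ is
$T$-stable}.

For a closed $T$-stable subspace $B\subset\A(R)$, define the submodule
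\[
R_B=\{a\in R\mid a_n\in B\text{ for all }n\}.
\]
The term $j=m$ of \eqref{bracket} is $(a_{(m)}b)_n$. Induction on $m$
therefore shows that $R_B$ is a subalgebra if $B$ is a subalgebra, and an
ideal if $B$ is an ideal.

\begin{lemma}\label{recon}
Let $R$ and $S$ be finite Lie conformal superalgebras, with $R$ simple
and $S$ free over $\CC[\pd]$. Let $B$ be a closed $T$-stable subalgebra
of $\A(S)$. Suppose that $\Phi:\A(R)\to B$ is a non-zero continuous
homomorphism that commutes with $T$ and has finite-dimensional cokernel.
Then $R\simeq(S_B)'$, and $R$ and $S_B$ have the same rank.
\end{lemma}

\begin{proof}
The transpose $\A(S)^*\to\A(R)^*$ of $\Phi$ is $\CC[\la]$-linear. By
\eqref{dual} there is a $\CC[\pd]$-linear map $\phi:R\to S$ with
$\Phi(a_n)=\phi(a)_n$. Induction on $m$ in \eqref{bracket} gives
$\phi(a_{(m)}b)=\phi(a)_{(m)}\phi(b)$. Since $R$ is simple, $\phi$ is an
embedding, and we regard $R$ as a subalgebra of $S_B$.

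The closed span of the $a_n$, $a\in S_B$, lies between $\Phi(\A(R))$ and
$B$. Passing to annihilators, we see that
$\Hom_{\CC[\pd]}(S/S_B,\CC[\la])$ has finite codimension in
$\Hom_{\CC[\pd]}(S/R,\CC[\la])$. Hence $R$ and $S_B$ have the same rank,
and $q(\pd)S_B\subset R$ for some polynomial $q\neq0$. For $a,b\in S_B$
we get
\[
q(-\la)q(\la+\pd)[a_\la b]\in R[\la].
\]
The leading coefficient in $\la$ of $q(-\la)q(\la+\pd)$ is a non-zero
scalar, so $[a_\la b]\in R[\la]$. Thus $R=R'\subset(S_B)'\subset R$.
\end{proof}

\subsection{Examples}\label{examples}

We use the standard constructions \cite{K1,CK,FK}. The annihilation
algebras given below are read off from \eqref{bracket}.

\begin{example}
For a finite-dimensional Lie superalgebra $\fs$, the \emph{current
algebra} is $\Cur\fs=\CC[\pd]\otimes\fs$, with $[a_\la b]=[a,b]$ for
$a,b\in\fs$. Here $\A(\Cur\fs)=\fs[[t]]$.
\end{example}

\begin{example}
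Let $W(N)$ be the Lie superalgebra of derivations of $\Lambda(N)$. Then
$W_N=\CC[\pd]\otimes(W(N)\oplus\Lambda(N))$, with
\[
[X_\la Y]=[X,Y],\quad [X_\la f]=X(f)-(-1)^{p(X)p(f)}\la fX,\quad
[f_\la g]=-(\pd+2\la)fg
\]
for $X,Y\in W(N)$ and $f,g\in\Lambda(N)$. Setting $X_n=t^nX$ and
$f_n=t^nf\pd_0$ identifies $\A(W_N)$ with $\ov W(1,N)$, and $T$ with
$\ad\pd_0$.

For $X\in\CC[\pd]\otimes W(N)$ and $f\in\CC[\pd]\otimes\Lambda(N)$, put
$\Div(X+f)=\Div X-\pd f$. This corresponds to the divergence of vector
fields under $a\mapsto a_n$. For $a\in\CC$, respectively for even $N$,
one defines
\begin{align*}
S_{N,a}&=\{X+f\in W_N\mid\Div(X+f)+af=0\},\\
\wti S_N&=\{X+f\in W_N\mid\Div((1+\theta)(X+f))=0\}.
\end{align*}
These are the subalgebras $(W_N)_B$ for $B=\ov S_{e^{at}}$ and
$B=\ov S_{1+\theta}$.
\end{example}

\begin{example}
The algebra $K_N=\CC[\pd]\otimes\Lambda(N)$ has the bracket
\[
[f_\la g]=\Bigl(\frac k2-1\Bigr)\pd(fg)
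+\frac{(-1)^k}2\sum_{i=1}^N\pd_if\,\pd_ig
+\Bigl(\frac{k+l}2-2\Bigr)\la fg
\]
for monomials $f,g$ of degrees $k,l$. Here $\A(K_N)=\ov K(1,N)$ and
$T=\ad\pd_0$. The algebra $K_4'$ is the derived algebra of $K_4$.

The Cheng--Kac algebra $CK_6$ \cite{CK} is the simple subalgebra of $K_6$
with $\CC[\pd]$-basis $\xi_A+c_A\pd^{3-|A|}\xi_{A^c}$, where $A$ and
$c_A$ are as in \eqref{e16}. It is a direct summand of the
$\CC[\pd]$-module $K_6$. By \eqref{dual}, it therefore equals $(K_6)_B$
for $B=\ov E(1,6)$.
\end{example}

The next lemma is well known; we include the short verification.

\begin{lemma}\label{perfect}
Each of $W_N$, $K_N$ $(N\neq4)$, $S_{N,a}$ and $\wti S_N$ $(N\geq2)$,
$CK_6$ and $\Cur\fs$ $(\fs$ simple$)$ equals its derived algebra.
\end{lemma}

\begin{proof}
The last two cases are clear. In $W_N$ we have $[X_\la1]=-\la X$ and
$[1_\la f]=-(\pd+2\la)f$. In $K_N$, the coefficient of $\la$ in
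$[1_\la g]$ is a non-zero multiple of the monomial $g$, unless $g$ has
degree $4$. In that case $N>4$, and $g=-2[{\xi_j}_\la\,\xi_jg]$ for any
$\xi_j$ that does not occur in $g$.

Let $S$ be $S_{N,a}$ or $\wti S_N$. It contains $\fsl_N\subset W(N)$,
which acts completely reducibly on $S$ by $0$-th products. So it is
enough to show that the invariants lie in $S'$. The invariants in
$W(N)\oplus\Lambda(N)$ are spanned by $1$, $\theta$ and
$h=\sum\xi_i\pd_i$. Hence the invariants in $S$ are $\CC[\pd]\ell$, where
$\ell=-1+\frac1N(\pd-a)h$ or $\ell=-1+\theta+\frac1N\pd h$, respectively.
The bracket $[\ell_\la\ell]$ is invariant, and its coefficient of $1$
shows that it equals $(\pd+2\la)\ell$. So $\ell\in S'$.
\end{proof}

\section{Finite Simple Lie Conformal Superalgebras}

In this section $R$ is finite and simple, and $Z$ is the center of
$\A(R)$. We put
\[
P=\A(R)/Z,\qquad G=\CC T\ltimes P,\qquad C=P^*.
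\]
The space $C$ is a $G$-module under the coadjoint action, and it is
torsion-free over $\CC[T]$. By \eqref{shift}, each $c\in C$ is killed by
an open subspace of $G$, and the vectors $x_1\cdots x_kc$ with $x_i\in G$
and $k\leq n$ span a space of dimension $O(n)$.

\subsection{The annihilation algebra}

\begin{lemma}\label{irred}
\begin{enumerate}
\item The algebra $P$ is infinite-dimensional, $[P,P]$ is dense in $P$,
and the only closed $T$-stable ideals of $P$ are $0$ and $P$.
\item The $G$-module $C$ and the $(G\oplus G)$-module $C\otimes C$ are
irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be the closure of the derived algebra of $\A(R)$. By
\eqref{bracket}, $R_J\supset R'=R$, so $J=\A(R)$. In particular
$Z\neq\A(R)$.

Now let $J$ be any proper closed $T$-stable ideal of $\A(R)$. The ideal
$R_J$ is proper, hence zero. In terms of \eqref{dual}, $R_J$ is the common
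kernel of the elements of the submodule $J^\perp$. So $J^\perp$ has full
rank, and $\dim J<\infty$. The centralizer of $J$ is then open and
$T$-stable, hence equal to $\A(R)$. Thus $J\subset Z$. This applies also
to $J=Z$, which is therefore finite-dimensional.

(2) By (1), $C$ is irreducible. It has countable dimension, so its even
endomorphisms are scalars. An odd endomorphism would give an invertible
odd map $\psi$ of $P$ with
$\psi[x,y]=[\psi x,y]=(-1)^{p(x)}[x,\psi y]$. Using these two rules in
the two possible orders, we get $\psi^2[x,y]=\pm[\psi x,\psi y]$ with
both signs. Then $\psi^2$ kills $[P,P]$, which is impossible. So all
endomorphisms of $C$ are scalars, and the density theorem shows that
$C\otimes C$ is irreducible.
\end{proof}

\subsection{The associated variety}

Let $\fk$ be a subalgebra of $G_\ev$, and let $0<s\leq1$. Give the
elements of $\fk$ weight $s$, and all other elements of $G$ weight $1$.
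For real $n$, let $U_n\subset U(G)$ be the span of the products of total
weight at most $n$. Then
\begin{equation}\label{comm}
[U_m,U_n]\subset U_{m+n-s}.
\end{equation}
After a choice of complement to $\fk$ in $G_\ev$, the
Poincar\'e--Birkhoff--Witt theorem identifies $\gr U(G)$ with the
symmetric superalgebra $S(G)$. For $s=1$ this is the usual filtration,
whatever $\fk$ is. We filter $U(G\oplus G)=U(G)\otimes U(G)$ by total
weight.

If a homogeneous vector $v$ generates a $G$-module, let $X(v)$ be the set
of zeros of the ideal $\gr\Ann v$ in the algebraic dual of $G_\ev$; the
odd variables are set to zero. We use the same notation for $G\oplus G$.

We recall why $X(v)$ does not depend on the generator $v$. Let $v'$ be
another one, with $v'\in U_lv$ and $v\in U_lv'$, and let
$u\in U_m\cap\Ann v$. By \eqref{comm}, $uU_nv\subset U_{n+m-s}v$, so
$u^kv'\in U_{km-ks+2l}v'$. For $ks>2l$ this says that the $k$-th power of
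the symbol of $u$ lies in $\gr\Ann v'$. Hence $X(v')\subset X(v)$, and
the two sets are equal by symmetry.

Fix a homogeneous vector $c\neq0$ in $C$, and filter $C$ by the spaces
$U_nc$. Then $\gr C=S(G)/\gr\Ann c$.

\begin{proposition}\label{line}
For all $\fk$ and $s$, the set $X=X(c)$ is a line through the origin.
\end{proposition}

\begin{proof}
A subspace of finite codimension in $G$ kills $c$, so the algebra $\gr C$
is finitely generated. It is infinite-dimensional, and $\dim U_nc=O(n)$.
Hence $X$ is an algebraic set of dimension $1$ in a finite-dimensional
vector space.

By \eqref{shift}, the transpose of the bracket of $P$ is a map
$\Delta:C\to C\otimes C$. It commutes with the diagonal action of $G$,
and it is injective because $[P,P]$ is dense. By Lemma \ref{irred}, both
$\Delta c$ and $c\otimes c$ generate the $(G\oplus G)$-module
$C\otimes C$. Therefore
\[
X(\Delta c)=X(c\otimes c)=X\times X .
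\]
Let $u\in\Ann c$ have symbol $f$. The coproduct of $u$ kills $\Delta c$,
and its symbol is the function $(\alpha,\beta)\mapsto f(\alpha+\beta)$.
So $f(\alpha+\beta)=0$ for all $\alpha,\beta\in X$. In other words,
\[
X+X\subset X .
\]
Thus $X$ contains all positive integer multiples of each of its points.
Being Zariski closed, it contains all their complex multiples, and so it
is a linear subspace.
\end{proof}

For $s=1$ write $X=\CC\sigma$, and from now on let
$\fk=\ker\sigma\subset G_\ev$. Choose $z\in G_\ev$ with $\sigma(z)=1$. By
the Nullstellensatz, the elements of $\fk$ are nilpotent in $\gr C$, as
are those of $G_\od$. So $\gr C$ is a finitely generated $\CC[z]$-module.
Hence so is $C$; let $e$ be the rank of $C$ over $\CC[z]$.

\begin{lemma}\label{gabber}
The hyperplane $\fk$ is a subalgebra of $G_\ev$.
\end{lemma}

\begin{proof}
Keep $s=1$ and put $M_n=U_nc/U_{n-2}c$. Each $x\in G_\ev$ induces maps
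$x:M_n\to M_{n+1}$, and the inclusions $U_nc\subset U_{n+1}c$ induce maps
$\ep:M_n\to M_{n+1}$. They satisfy
\[
\ep^2=0,\qquad\ep x=x\ep,\qquad xy-yx=\ep[x,y].
\]
For all large $n$, the map $z:\gr_nC\to\gr_{n+1}C$ is an isomorphism of
non-zero spaces, and so $z:M_n\to M_{n+1}$ is bijective too. Fix a large
$n$, and consider the operators $\hat x=z^{-1}x$ and $\hat\ep=z^{-1}\ep$
on $M_n$. The kernel and the image of $\hat\ep$ both equal
$U_{n-1}c/U_{n-2}c$. Thus $M_n$ is a free module over
$\CC[\hat\ep]/(\hat\ep^2)$, and $M_n/\hat\ep M_n=\gr_nC$. The operators
$\hat x$ are linear over this ring. From
$xz^{-1}=z^{-1}x+\ep z^{-2}[z,x]$ we obtain
\[
\hat x\hat y-\hat y\hat x=\hat\ep\,\bigl(\widehat{[x,y]}
+\widehat{[z,x]}\,\hat y-\widehat{[z,y]}\,\hat x\bigr).
\]
The ordinary trace of the left side over $\CC[\hat\ep]/(\hat\ep^2)$ is
zero. So the operator in parentheses has trace zero on $\gr_nC$. On that
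space the operators $\hat w$, $w\in G_\ev$, commute, and $\sigma(w)$ is
the only eigenvalue of $\hat w$. For $x,y\in\fk$ the trace is therefore
$\sigma([x,y])\dim\gr_nC$. Hence $[x,y]\in\fk$.
\end{proof}

\begin{proposition}\label{finite}
The space $U(\fk)c$ is finite-dimensional.
\end{proposition}

\begin{proof}
By Lemma \ref{gabber} we may use the filtrations attached to $\fk$ for
all $s\in(0,1]$, with $\CC z$ as the complement. Let $X_s$ be the
corresponding line. It is stable under the dilations that scale the
coordinates in $\fk$ by $\tau^s$ and the coordinate $z$ by $\tau$, for
$\tau>0$. So for $s<1$ exactly one of the following holds:
\[
\text{(i) $\fk$ vanishes on $X_s$;}\qquad\text{(ii) $z$ vanishes on $X_s$.}
\]
For $s=1$, (i) holds and (ii) does not.

Both conditions are open in $s$. Indeed, an element $w\in\fk\cup\{z\}$
vanishes on $X_s$ if and only if some $w^kc$ is a linear combination of
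vectors $x_1\cdots x_lc$, where $x_i\in\fk\cup\{z\}\cup G_\od$ and each
product has smaller weight than $w^k$. These finitely many strict
inequalities persist for nearby $s$. Only finitely many $w$ need to be
considered, since $\fk\cap\Ann c$ has finite codimension in $\fk$. As
$(0,1]$ is connected, (i) holds for all $s$.

So for every $s$ the algebra $\gr C$ is a finitely generated graded
$\CC[z]$-module. Its rank is at most $e$, because homogeneous elements
that are independent over $\CC[z]$ lift to independent elements of $C$.
Hence $\dim U_nc\leq en+O(1)$. Let $F_n$ be the span of the vectors
$x_1\cdots x_lc$ with $x_i\in\fk$ and $l\leq n$. Then
$F_n\subset U_{sn}c$, so $\dim F_n\leq esn+O(1)$. Choosing $s<1/e$, we
see that $F_n=F_{n+1}$ for some $n$, and then $U(\fk)c=F_n$.
\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H_0$ be the stabilizer in $G$ of the finite-dimensional space
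$F=U(\fk)c$. It is an open subalgebra containing $\fk$. It does not
contain $T$, since $C$ is torsion-free over $\CC[T]$. Choose a maximal
proper subalgebra $H\supset H_0$ of $G$. If $T$ were in $H$, the open
subspace $H\cap P$ would be $T$-stable, which would give $H=G$. So
$T\notin H$. Hence $H_\ev=\fk$, and $G/H$ has dimension $(1|N)$ for some
$N$.

\smallskip
\emph{Suppose first that $P\subset H$.} Then $H=P$, and $P/H_0$ is
finite-dimensional and purely odd. By the Poincar\'e--Birkhoff--Witt
theorem, $U(P)F$ is finite-dimensional. Its orthogonal complement in $P$
is a proper open ideal. Since $[P,P]$ is dense, it follows that there is
a continuous homomorphism $\pi$ of $P$ onto a finite-dimensional simple
Lie superalgebra $\fs$. The map
\[
\Phi:P\to\fs[[t]],\qquad\Phi(x)=\sum_{n\geq0}\pi(T^nx)\frac{t^n}{n!},
\]
is a continuous homomorphism commuting with $T$. It is injective by Lemma
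\ref{irred}(1).

Let $\fs_k$ be the space of coefficients of $t^k$ in the elements of
$\Phi(P)\cap t^k\fs[[t]]$. Each $\fs_k$ is an ideal of $\fs=\fs_0$, and
differentiation shows that $\fs_{k+1}\subset\fs_k$. Since
$\dim P=\infty$, all $\fs_k$ equal $\fs$. As $\Phi(P)$ is closed, $\Phi$
is surjective. Lemmas \ref{recon} and \ref{perfect} give
$R\simeq\Cur\fs$.

\smallskip
\emph{Suppose now that $P\not\subset H$.} By maximality $P+H=G$. Theorem
\ref{real} gives a homomorphism $G\to\ov W(1,N)$ whose kernel lies in
$H$. It is injective on $P$ by Lemma \ref{irred}(1). By the same lemma,
every open ideal of $G$ contains $P$, and the images of $G$, $P$ and $T$
satisfy all the hypotheses of Theorem \ref{prim}.

We thus obtain a non-zero continuous homomorphism from $\A(R)$ to one of
the algebras $B$ listed in that theorem. It has finite-dimensional
cokernel and intertwines $T$ with $\ad\pd_0$. Apply Lemma \ref{recon}
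with $S=W_N$ or $S=K_N$. We find that $R$ is the derived algebra of one
of
\[
W_N,\quad S_{N,a}\ (N\geq1),\quad\wti S_N\ (N\geq2\text{ even}),\quad
K_N,\quad CK_6,
\]
and that $R$ has the same rank as this algebra.

The case $S_{1,a}$ does not occur. The odd part of $S_{1,a}$ is
$\CC[\pd]\pd_1$, and it has zero bracket with itself. So the odd part of
$R$ would be a non-zero abelian ideal. For $K_4$ we get $R\simeq K_4'$.
In all the remaining cases Lemma \ref{perfect} shows that $R$ is
isomorphic to the listed algebra itself.
\end{proof}

\end{document}
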